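# Sharp Guarantees for Swapping Variables in Sparse Regression with Correlated Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider recovering the support of a $k$-sparse vector in $\mathbb R^p$ from $n$ noisy linear measurements using SWAP, the local search algorithm of Vats and Baraniuk. Their main theorem assumes a correlation condition $\gamma_k<1$, needs $n$ of order $\log\binom pk$, and does not bound the number of iterations. We remove the correlation condition when the extreme restricted eigenvalues satisfy $1/\rho-1/\rho^+<2$, and in particular when $\rho>1/2$. SWAP then succeeds from every initialization, with $n$ of order $\log p$ and in $O(k)$ swaps. The eigenvalue threshold is sharp. For $\log k=o(\log p)$, so is the constant in our sample size $2\sigma^2\log p/((2\rho-1)^2\beta_{\min}^2)$. Under $\gamma_k<1$ alone, we lower the sample size to order $\sigma^2\log\binom pk/(\rho^2\beta_{\min}^2)$ and prove that this order is optimal.

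## 1. Introduction

In sparse regression one observes $y=X\beta^*+w$ and looks for the support $S^*$ of a $k$-sparse vector $\beta^*$. Exhaustive search finds $S^*$ from $O(\sigma^2\log p/(\rho\beta_{\min}^2))$ observations. Here $\sigma$ is the noise level, $\beta_{\min}$ is the smallest non-zero magnitude in $\beta^*$, and $\rho$ is a restricted eigenvalue of order $2k$. This guarantee allows strong correlations among the columns of $X$, but the search is intractable.

Vats and Baraniuk (2013) proposed SWAP, which exchanges one variable at a time. Their main theorem shows that SWAP finds $S^*$ from any initial support if a correlation parameter $\gamma_k$ is less than one. Its hypotheses force
$$
n>\frac{8\sigma^2\log\binom pk}{(1-\gamma_k)^2\,\rho_{k,1}\,\rho^2\beta_{\min}^2},\tag{1}
$$
where $\rho_{k,1}\le1$ is a second restricted eigenvalue. Under a further correlation condition they reduce the order to $k+\log p$. They leave the number of iterations open. In this paper we ask when SWAP matches exhaustive search.

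### 1.1 SWAP: Overview

Let $\rho^+$ be the upper counterpart of $\rho$. We prove three properties.

- **(P1)** If $1/\rho-1/\rho^+<2$, then SWAP finds $S^*$ from every initialization, whatever $\gamma_k$ is. It needs order $\log p$ observations and order $k$ swaps (Theorem 1).
- **(P2)** The number $2$ in (P1) cannot be increased. When $\log k=o(\log p)$, the constant in the sample size is also the best possible in terms of $\rho$ (Theorem 2).
- **(P3)** If only $\gamma_k<1$ is assumed, the factor $\rho_{k,1}$ in (1) can be dropped and $O(k/\rho)$ swaps suffice (Theorem 3). The factor $\log\binom pk/\rho^2$ is necessary, so $\gamma_k<1$ does not make SWAP match exhaustive search (Theorem 4).

### 1.2 Related Work

Greedy methods with replacement were studied by Shalev-Shwartz et al. (2010). The results closest to (P1) are those of Jain et al. (2011) and Axiotis and Sviridenko (2020), who analyze single exchanges through restricted eigenvalues. Write $\delta_s$ for the restricted isometry constants. With normalized columns and supports of size $k$, both analyses need $\rho>(1+\delta_2)/2$. This gives $\delta_{2k}<1/3$ in general, and $\delta_{2k}<0.499$ when $\delta_2<0.002$. Their iteration counts grow with the initial loss and the target accuracy.

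Our proof starts from the same kind of trial exchange. We average the interaction between the two exchanged columns instead of bounding it pair by pair, and reach the exact threshold $\delta_{2k}<(\sqrt5-1)/2\approx0.618$. This threshold concerns SWAP. Noiseless $\ell_1$-minimization tolerates $\delta_{2k}<1/\sqrt2$ (Cai and Zhang, 2014).

Support recovery with order $\log p$ observations is known for hard thresholding pursuit under restricted isometry (Zhang et al., 2025). Gamarnik and Zadik (2017) analyze local search for isotropic Gaussian matrices. Our matrices are fixed, and for $\rho>1/2$ we need no upper eigenvalue bound.

Theorem 3 uses the exact recovery condition of Tropp (2004) in the normalized form of Soussen et al. (2013). Iteration bounds that do not depend on the sizes of the coefficients appear in the analysis of orthogonal matching pursuit by Zhang (2011).

## 2. SWAP: Problem Formulation

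Let $y=X\beta^*+w$ with $X\in\mathbb R^{n\times p}$. On $\mathbb R^n$ we write $\langle u,v\rangle=u^Tv/n$ and $\|u\|^2=\langle u,u\rangle$. Norms with a subscript are the usual ones. We assume the following.

- **(A1)** The support $S^*$ has size $k$, with $1\le k\le p/2$. Its elements are called *active* and all others *inactive*.
- **(A2)** The matrix $X$ is fixed, and $\|X_i\|=1$ for all $i$.
- **(A3)** The entries of $w$ are independent, with $\mathbb Ee^{tw_i}\le e^{t^2\sigma^2/2}$ for all real $t$.

Let $\Pi[A]$ be the projection onto the span of the columns $X_A$, and let $\Pi^\perp[A]=I-\Pi[A]$. Define
$$
r_A=\Pi^\perp[A]y,\qquad L(A)=\|r_A\|^2,\qquad \Sigma^A=X^T\Pi^\perp[A]X/n,\qquad\Sigma=\Sigma^\emptyset.
$$

Section 3 recalls the algorithm, Section 4 states the results, and Section 5 concludes. The proofs are in the appendices.

## 3. SWAP: Description

SWAP starts from a support $S^{(1)}$ of size $k$. Write $S-i+j$ for $(S\setminus\{i\})\cup\{j\}$. At a support $S$, the algorithm computes
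$$
\Delta(S)=L(S)-\min_{i\in S,\ j\notin S}L(S-i+j).
$$
If $\Delta(S)>0$, it makes a minimizing swap and repeats. Otherwise it returns $S$.

Adding a variable $j$ to a set $A$ lowers the loss by the *gain*
$$
G_j(A)=\langle X_j,r_A\rangle^2/\Sigma^A_{jj}.
$$
Thus swapping $i$ for $j$ lowers the loss by $G_j(S-i)-G_i(S-i)$.

For a support $S\ne S^*$ of size $k$, we always write
$$
F=S\setminus S^*,\qquad T=S^*\setminus S,\qquad d=|F|=|T|,\qquad E(S)=L(S)-L(S^*).
$$

## 4. Theoretical Analysis of SWAP

### 4.1 Some Important Parameters

Let $\rho$ and $\rho^+$ be the smallest and largest eigenvalues among the blocks $\Sigma_{UU}$ with $U\supseteq S^*$ and $|U|\le2k$. Thus $\rho$ is the parameter $\rho_{2k}$ of Vats and Baraniuk, and we assume $\rho>0$. Schur complements of these blocks also have spectrum in $[\rho,\rho^+]$. Put
$$
\omega=\frac{\rho^+-\rho}2,\qquad
\mu=2\rho-1+\frac{(1-\rho)^2}{1+\omega}=\frac{\rho\rho^+-\omega}{1+\omega}.\tag{2}
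$$
Then $2\rho-1\le\mu\le1$. Moreover $\mu>0$ exactly when $1/\rho-1/\rho^+<2$, which implies $\rho>1/3$.

For $i\in F$, let $A=S-i$ and $\pi=\Sigma^A_{iT}(\Sigma^A_{TT})^{-1}$, and define
$$
\gamma(S,i)=\frac{\|\pi\|_1^2}{\Sigma^A_{ii}},\qquad
\chi(S,i)=\sum_{j\in T}|\pi_j|\sqrt{\Sigma^A_{jj}/\Sigma^A_{ii}}\ \le\ \sqrt{\gamma(S,i)}.
$$
The parameter in (1) is $\gamma_k=\max_{S\ne S^*}\min_{i\in F}\gamma(S,i)$.

Let $\beta^o$ be the least-squares estimate on $S^*$. For a failure probability $\delta\in(0,1)$, put
$$
\beta^o_{\min}=\min_{j\in S^*}|\beta_j^o|,\qquad g=X^Tr_{S^*}/n,\qquad \lambda_N=\sigma\sqrt{2\log(6N/\delta)/n}.
$$

### 4.2 Statement of the Main Results

Theorems 1 and 3 hold simultaneously for all initial supports. Hence $S^{(1)}$ may be the output of any other algorithm run on the same data.

#### 4.2.1 Recovery Without a Correlation Condition

**Theorem 1.** *Let $\mu>0$ and $0<\epsilon<1$. If $\beta^o_{\min}>0$ and*
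$$
\|g\|_\infty\le(1-\epsilon)\mu\,\beta^o_{\min},\tag{3}
$$
*then from every initial support SWAP returns $S^*$ after at most $64k/(\epsilon\mu)$ swaps. These conditions hold with probability at least $1-\delta$ if*
$$
\beta_{\min}\ge\frac{\lambda_p}{(1-\epsilon)\mu}+\frac{\lambda_k}{\sqrt\rho}.\tag{4}
$$

The proof is in Appendix A. For $\mu$ bounded away from zero, (4) asks for the same order of $n$ as exhaustive search, at every sparsity level. As $\rho\to1$ and $\epsilon\to0$, it becomes $\beta_{\min}\ge\lambda_p+\lambda_k$. This is asymptotically the exact recovery threshold for orthogonal columns (Butucea et al., 2018).

#### 4.2.2 Sharpness of the Constants

**Theorem 2.**

*(a) Fix $0<m<1<m^+$, and let $\mu$ be given by (2) with $(\rho,\rho^+)=(m,m^+)$. Let $\nu\in[0,1]$ with $\nu>\mu$. For all large $k$ and $n\ge p=2k$, there are $X$, $\beta^*$ and a vector $w$ such that $(\rho,\rho^+)=(m,m^+)$, $\|g\|_\infty=\nu\beta^o_{\min}$, and no swap improves $(S^*)^c$. If $\mu<0$, one may take $\nu=0$ and $w=0$.*

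*(b) Fix $m\in(1/2,1)$ and $\epsilon\in(0,1/2]$, and let $w\sim N(0,\sigma^2I)$ with $\sigma>0$. Suppose that $k\to\infty$, $\log k=o(\log p)$ and $n/(k^2\log p)\to\infty$. There are $X$ and $\beta^*$ with $\rho\to m$ and*
$$
\beta_{\min}=\frac{1-\epsilon}{2m-1}\,\sigma\sqrt{\frac{2\log p}n}
$$
*for which the following holds with probability tending to one. From every initial support disjoint from $S^*$, SWAP never selects an active variable.*

The proof is in Appendix B. By part (a), the constant $\mu$ in (3) is optimal for every pair of eigenvalue bounds. In particular, the thresholds $\rho>1/2$ and $\delta_{2k}<(\sqrt5-1)/2$ are sharp even without noise.

In the regime of part (b), the last term of (4) is negligible if we take $\delta=1/k$. So for a given $\rho>1/2$, the worst-case sample complexity of SWAP in that regime is
$$
n=(1+o(1))\,\frac{2\sigma^2\log p}{(2\rho-1)^2\beta_{\min}^2}.\tag{5}
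$$
This includes a uniformly random initialization, which misses $S^*$ with probability tending to one.

#### 4.2.3 Recovery Under the Correlation Condition

The next result allows $\rho$ to be arbitrarily small.

**Theorem 3.** *Let $0\le\chi<1$, and suppose that one of the following holds.*

*(a) For every $S\ne S^*$, some $i\in F$ has $\chi(S,i)\le\chi$. In this case put $\Lambda=\lambda_{\binom pk}$.*

*(b) For every $S\ne S^*$, at least a fraction $\vartheta>0$ of the $i\in F$ have $\chi(S,i)\le\chi$. In this case put $\Lambda=2\lambda_p/\sqrt{\vartheta\rho}$.*

*If $\beta_{\min}\ge4\Lambda/((1-\chi)\rho)$, then with probability at least $1-\delta$, SWAP returns $S^*$ from every initial support after at most $32k/((1-\chi)\rho)$ swaps.*

The proof is in Appendix C. If $\gamma_k<1$, then (a) holds with $\chi=\sqrt{\gamma_k}$, and it suffices that
$$
n\ge\frac{32\sigma^2\log\big(6\binom pk/\delta\big)}{(1-\sqrt{\gamma_k})^2\rho^2\beta_{\min}^2}.\tag{6}
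$$
Up to an absolute constant, this is (1) without $\rho_{k,1}$.

#### 4.2.4 Optimality Under the Correlation Condition

The factor $\log\binom pk$ in (6) comes from a union bound, so one might hope to replace it by $\log p$. One might also hope to replace $\rho^2$ by $\rho$. Neither is possible.

**Theorem 4.** *There is an absolute constant $c>0$ with the following property. Let $k\to\infty$ through odd values, with $p\ge4k$, $n\ge2p$, $m=m_k\in(0,1]$, and $w\sim N(0,\sigma^2I)$, $\sigma>0$. There are $X$, $\beta^*$ and a deterministic support $S^{(1)}$ such that*
$$
\gamma_k\le0.97,\qquad cm\le\rho\le m/c,\qquad n\ge\frac{c\,\sigma^2\log\binom pk}{\rho^2\beta_{\min}^2},
$$
*and yet, with probability tending to one, no support visited by SWAP from $S^{(1)}$ contains an active variable.*

The proof is in Appendix D. In the construction, SWAP makes order $k$ choices among similar columns, and the noise decides each one. These choices together make a single inactive variable look highly significant, and that variable blocks the way to $S^*$.

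### 4.3 Example

Let $p=2k$ and $S^*=\{1,\dots,k\}$. Let $U$ be an orthogonal $k\times k$ matrix with entries $\pm k^{-1/2}$, and take
$$
\Sigma=\begin{pmatrix}I&0.6\,U\\0.6\,U^T&I\end{pmatrix}.
$$
At $S=(S^*)^c$, each vector $\pi$ is a column of $0.6\,U$. Hence $\gamma_k\ge0.36k$, and the main theorem of Vats and Baraniuk does not apply for $k\ge3$. The single-exchange results of Section 1.2 do not apply either, since $\rho=0.4$. However, $\rho^+=1.6$ and $\mu=1/40$, so Theorem 1 applies.

### 4.4 Discussion

**Remark (Number of Iterations).** Theorem 3 answers the question of Vats and Baraniuk on the number of iterations, under their own hypothesis. Our bounds depend neither on the initial loss nor on the spread of the coefficients. Their order in $k$ is optimal, since a support disjoint from $S^*$ needs $k$ swaps.

**Remark (Scope of the Lower Bounds).** We prove that (5) is exact only in the regime of Theorem 2(b), which allows $n\ll p$. When $k$ is a power of $p$, condition (4) remains sufficient, but we do not know the best constant. Theorem 4 uses $n\ge2p$ and does not address the dependence on $1-\gamma_k$.

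## 5. Conclusions

We have found the exact restricted eigenvalue threshold for SWAP to succeed from every initialization. Above it, SWAP has the order of sample complexity of exhaustive search and stops after linearly many swaps. Under the correlation condition alone, the optimal order is larger, namely $\sigma^2\log\binom pk/(\rho^2\beta_{\min}^2)$.

## Appendix A. Proof of Theorem 1

The last assertion follows from Lemma 5 in Appendix E. Assume (3), put $\nu=(1-\epsilon)\mu$, and fix $S\ne S^*$.

Let $Z_l=\Pi^\perp[S\cap S^*]X_l$, so that $\|Z_l\|\le1$. Let $\beta=\beta^o_T$, and let $b$ collect the coefficients of $F$ in the least-squares fit on $S$. With $u=Z_T\beta$ and $v=Z_Fb$,
$$
r_{S\cap S^*}=u+r_{S^*}=v+r_S,\qquad r_{S^*}\perp Z_T,\qquad r_S\perp Z_F.
$$
Write $x=\|\beta\|_2$ and $z=\|b\|_2$. Since $|F|=|T|$, (3) gives $\|g_F\|_2\le\nu x$. Therefore
$$
E(S)=\|u\|^2-\|v\|^2,\qquad \|v\|^2-\langle u,v\rangle=b^Tg_F\le\nu xz.\tag{7}
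$$

**Averaging over swaps.** For $i\in F$, $j\in T$ and real $s$,
$$
\begin{aligned}
L(S-i+j)&\le\|r_S+b_iZ_i-s\operatorname{sgn}(\beta_j)Z_j\|^2\\
&\le L(S)+b_i^2+s^2-2s\operatorname{sgn}(\beta_j)\langle Z_j,r_S+b_iZ_i\rangle.
\end{aligned}
$$
Average this over $(i,j)$ with weights $|\beta_j|/(d\|\beta\|_1)$, and take $s=P/\|\beta\|_1$, where
$$
P=\langle u,r_S+v/d\rangle=\|u\|^2-(1-1/d)\langle u,v\rangle.
$$
Using $\|\beta\|_1^2\le dx^2$, we obtain
$$
\Delta(S)\ge\frac{P^2}{\|\beta\|_1^2}-\frac{z^2}d\ge\frac{P^2-x^2z^2}{\|\beta\|_1^2}.\tag{8}
$$

**Bounding $P$.** Suppose that $z>0$, and let $\tau=|\langle u,v\rangle|/(xz)$. The Gram matrix of $u/x$ and $v/z$ has spectrum in $[\rho,\rho^+]$. Hence $\tau\le\omega$, and its diagonal entries $\Gamma_1,\Gamma_2\ge\rho$ satisfy $(\Gamma_1-\rho)(\Gamma_2-\rho)\ge\tau^2$. It follows that
$$
\Gamma_1\Gamma_2\ge(\rho+\tau)^2=(1+\tau)\Big(\tau+2\rho-1+\frac{(1-\rho)^2}{1+\tau}\Big)\ge(1+\tau)(\tau+\mu).
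$$
By (7), $\|v\|^2\le(\tau+\nu)xz$. Since $\|u\|^2\|v\|^2=\Gamma_1\Gamma_2x^2z^2$ and $\nu\le1$,
$$
\frac P{xz}\ge\frac{\|u\|^2}{xz}-\tau\ge\frac{(1+\tau)(\tau+\mu)}{\tau+\nu}-\tau\ge1+\mu-\nu=1+\epsilon\mu.
$$
If $z=0$, then $P=\|u\|^2>0$. So in both cases $P>0$ and $P\ge(1+\epsilon\mu)xz$. As $1-(1+t)^{-2}\ge3t/4$ on $[0,1]$, (8) gives
$$
\Delta(S)\ge\tfrac34\epsilon\mu\,P^2/\|\beta\|_1^2.
$$
Finally,
$$
2P\ge2\|u\|^2-2|\langle u,v\rangle|=E(S)+\min_\pm\|u\pm v\|^2\ge E(S)+\rho x^2.
$$
Lemma 6 with $\kappa=3\epsilon\mu/4$, together with $\rho>1/3$, completes the proof. ∎

## Appendix B. Proof of Theorem 2

In part (a), let $\omega=(m^+-m)/2$. In part (b), let $\omega$ be a large constant and put $m^+=m+2\omega$. Set $\alpha=m+\omega-1$, and let all non-zero entries of $\beta^*$ equal $\beta=\beta_{\min}$.

**The matrix.** Define $\Sigma^0$ to have unit diagonal, entries $\omega/k$ between an active and an inactive variable, and entries $\alpha/(k-1)$ elsewhere. Its block on $S^*$ and any $k$ inactive variables has eigenvalues $m$, $m^+$ and $1-\alpha/(k-1)$. In part (a), take $\Sigma=\Sigma^0$.

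In part (b), $\Sigma^0$ is positive definite for large $k$. Indeed, it acts as $1-\alpha/(k-1)$ on vectors orthogonal to the indicators of $S^*$ and $(S^*)^c$. On the span of these indicators its trace is positive, and its determinant is at least
$$
\frac{p-k}k\big(\alpha(1+\alpha)-\omega^2\big)=\frac{p-k}k\big((2m-1)\omega-m(1-m)\big)>0.
$$
By the Johnson–Lindenstrauss lemma, any $p$ unit vectors can be mapped to unit vectors in $\mathbb R^n$ with all inner products changed by $O(\sqrt{\log p/n})$. We may thus choose $X$ with $\Sigma=\Sigma^0+o(1/k)$ entrywise. Then $\rho\to m$.

**The noise.** Let $\xi_l=\langle X_l,w\rangle$. In part (a), choose $w$ in the column space with $\xi=0$ on $S^*$ and $\xi=\nu\beta$ elsewhere. Then $\beta^o=\beta^*$ and $\|g\|_\infty=\nu\beta$.

In part (b), let $\lambda=\sigma\sqrt{2\log p/n}$. With probability tending to one:

- $\max_l|\xi_l|\le(1+o(1))\lambda$, and $\max_{j\in S^*}|\xi_j|=o(\lambda)$;
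- at least $k$ inactive variables have $\xi_i\ge(1-o(1))\lambda$.

The first item is a union bound. For the second, split the inactive variables into $k$ groups of size $p^{1-o(1)}$. All pairwise correlations are $o(1)$, so the Sudakov–Fernique comparison with independent variables shows that each group maximum has mean at least $(1-o(1))\lambda$. By Gaussian concentration, all $k$ maxima lie within $O(\sigma\sqrt{\log k/n})=o(\lambda)$ of their means. See Vershynin (2018) for these standard tools.

**The gains.** Let $A$ be any set of $k-1$ inactive variables, with least-squares coefficients $b$. Let $\bar b$ and $\bar\xi$ denote averages over $A$. Since $\langle X_l,y\rangle=O(\beta)$ and $\Sigma_{AA}\succeq\rho I$, we have $\|b\|_1=O(k\beta)$. Also $\Sigma^A_{ll}=1-O(1/k)$ for $l\notin A$.

Averaging the normal equations gives $(m+\omega)\bar b=\omega\beta+\bar\xi+o(\beta)$. Hence, uniformly in $A$, for active $j$ and inactive $i\notin A$,
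$$
\langle X_j,r_A\rangle=\frac{mm^+\beta-\omega\bar\xi}{m+\omega}+o(\beta),\qquad
\langle X_i,r_A\rangle=\frac{\omega\beta+\bar\xi}{m+\omega}+\xi_i-\bar\xi+o(\beta).\tag{9}
$$
We claim that some inactive $i\notin A$ has a larger gain than every active $j$.

In part (a), this reduces to $|mm^+-\omega\nu|<\omega+\nu$, which follows from $\mu<\nu\le1$.

In part (b), choose $i\notin A$ with $\xi_i=(1+o(1))\lambda$. Up to errors $O(\beta/\omega)+o(\beta)$, the two quantities in (9) are $2m\beta-\bar\xi$ and $\beta+\lambda-\bar\xi$. The second exceeds the first by $\epsilon\lambda$. Their sum is at least $(2m+1)\beta-\lambda-o(\lambda)\ge\lambda/2-o(\lambda)$. So the claim holds once $\omega$ is large enough.

By the claim, at a support disjoint from $S^*$, any swap that brings in an active variable either raises the loss or is strictly worse than another swap. This proves both parts. ∎

## Appendix C. Proof of Theorem 3

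For $i\in F$ and $A=S-i$, let $\psi_i=\Pi^\perp[A\cup S^*]X_i$ and $z_i=|\langle\psi_i,w\rangle|/\|\psi_i\|$. We first show that, with probability at least $1-\delta/3$, every $S\ne S^*$ has some $i\in F$ with
$$
\chi(S,i)\le\chi\quad\text{and}\quad z_i\le\Lambda.\tag{10}
$$
In case (a), fix one admissible $i$ for each $S$ and take a union bound in (17).

In case (b), let $\Pi_F$ be the rank-$d$ projection onto the span of $\Pi^\perp[S^*]X_F$, and write $\Pi_Fw=\Pi^\perp[S^*]X_Fu$. Then $z_i=|u_i|\|\psi_i\|\le|u_i|$, so $\sum_{i\in F}z_i^2\le\|\Pi_Fw\|^2/\rho$. By Hsu et al. (2012),
$$
\Pr\big(n\|\Pi_Fw\|^2>\sigma^2(d+2\sqrt{dt}+2t)\big)\le e^{-t}.
$$
Take $t=d\log(6p/\delta)$ and sum over $F$. Outside an event of probability $\sum_{d\ge1}(\delta/6)^d\le\delta/3$, every $F$ has $\|\Pi_Fw\|^2\le\frac52d\lambda_p^2$. Averaging over the admissible $i$ gives (10).

Now work also on the event of Lemma 5. Since $\lambda_k\le\lambda_p\le\Lambda$,
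$$
\beta^o_{\min}\ge\frac{3\Lambda}{(1-\chi)\rho},\qquad\|g\|_\infty\le\rho\beta^o_{\min}.\tag{11}
$$
Fix $S$ and $i$ as in (10). Put $\beta=\beta^o_T$ and $\tau=\max_{j\in T}\sqrt{G_j(A)}$. We have
$$
\Pi^\perp[A]X_i=\sum_{j\in T}\pi_j\Pi^\perp[A]X_j+\psi_i,
$$
with $\langle\psi_i,r_A\rangle=\langle\psi_i,w\rangle$ and $\|\psi_i\|^2\le\Sigma^A_{ii}$. Taking inner products with $r_A$ gives
$$
\sqrt{G_i(A)}\le\chi\tau+\Lambda.\tag{12}
$$

Let $P=\langle X\beta^o,r_A\rangle=\sum_{j\in T}\beta_j\langle X_j,r_A\rangle$, so that $\tau\ge P/\|\beta\|_1$. Write $X\beta^o-\Pi[A]y=X\theta$, where $\theta$ is supported on $A\cup S^*$ and $\theta_T=\beta$. Then $r_A=r_{S^*}+X\theta$, and expanding squares gives two expressions for $P$:
$$
\begin{aligned}
2P&=L(A)-L(S^*)+\|X\theta\|^2\ge E(S)+\rho\|\beta\|_2^2,\\
P&=\|X\theta\|^2+\theta_F^Tg_F\ge\rho\|\beta\|_2^2-\frac{\|g_F\|_2^2}{4\rho}\ge\tfrac34\rho\|\beta\|_2^2.
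\end{aligned}
$$
Since $\|\beta\|_2^2\ge\beta^o_{\min}\|\beta\|_1$, the second line and (11) give $\tau\ge\frac34\rho\beta^o_{\min}\ge2\Lambda/(1-\chi)$. By (12), $\sqrt{G_i(A)}\le(1+\chi)\tau/2$. Therefore
$$
\Delta(S)\ge\tau^2-G_i(A)\ge\frac{1-\chi}2\cdot\frac{P^2}{\|\beta\|_1^2}.
$$
Lemma 6 with $\kappa=(1-\chi)/2$ completes the proof. ∎

## Appendix D. Proof of Theorem 4

Put $a=\sqrt{24/25}$ and $q=\lfloor p/k\rfloor$. We choose three absolute constants in this order: a small $\eta>0$, a large even integer $\ell$, and a large $K$. The constants in $O(\cdot)$ depend on none of them, nor on $m$.

Let $e_1,\dots,e_k$ have Gram matrix $I-(1-m)\mathbf 1\mathbf 1^T/k$. Let $f_1,\dots,f_{k-1}$ and $h_i$, one for each inactive $i$, be orthonormal and orthogonal to all $e_j$. View $S^*=\{1,\dots,k\}$ as the vertices of a path, in which edge $t$ joins $t$ and $t+1$. Call edge $t$ *free* if $\ell$ divides $t$. There are four kinds of columns.

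- *Active:* $X_j=e_j$.
- *Copies of edge $t$:* $X_i=a(e_t+e_{t+1})+\sqrt{1-\eta^2}f_t+\eta h_i$. A free edge has $q$ copies, and every other edge has one.
- *The hub:* $X_0=h_0+(1-\eta^2)^{-1/2}\sum_t\phi_tf_t$, where $\phi_t=(-1)^t\eta/\sqrt k$.
- *Idle:* $X_i=h_i$ for all remaining $i$.

Let $S^{(1)}$ consist of all non-free edges, filled up with idle variables. There are enough of these because $p\ge4k$.

We work with these unnormalized columns. Normalizing them leaves the loss unchanged and changes $\rho$ and $\beta_{\min}$ by bounded factors. It does not increase $\gamma(S,i)$, because $\|e_j\|\le1$. Rescaling $y$ does not affect SWAP, so we may take
$$
\beta_j^*=1/m+2a^2\deg(j),\qquad\sigma^2/n=K^2/(k\log q),\tag{13}
$$
where $\deg(j)$ is the degree of $j$ in the path.

### D.1 The Parameters $\rho$ and $\gamma_k$

For a coefficient vector $\theta$, let $s_t$ be the sum of its entries over the copies of edge $t$, with $s_0=s_k=0$. The $h$-components of $X\theta$ bound $\|\theta_{(S^*)^c}\|_2$ by $\|X\theta\|/\eta$. The $f$-components then bound $\|s\|_2$ by $O(\|X\theta\|)$. The $e$-components bound $\|\theta_{S^*}\|_2$ by $\|X\theta\|/\sqrt m+2\|s\|_2$. Since $\Sigma_{S^*S^*}$ has the eigenvalue $m$, it follows that $\rho$ is of order $m$. The claimed bound on $n$ follows from (13) and $\log\binom pk\le2k\log q$.

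Next fix $S\ne S^*$ and $i\in F$. If $i$ is idle, then $\gamma(S,i)=0$. Otherwise let $Z_l=\Pi^\perp[S^*]X_l$ and write
$$
\psi=\Pi^\perp[(S-i)\cup S^*]X_i=\sum_{l\in F}\theta_lZ_l,
$$
with $\theta_i=1$ and $\theta_l=0$ for $l\notin F$. Put $v=\|\psi\|^2\le\Sigma^{S-i}_{ii}$. Then $\pi_j=a(s_{j-1}+s_j)$ for $j\in T$, and $\langle\psi,Z_l\rangle=v\,1\{l=i\}$ for $l\in F$. If edge $u$ has $N_u\ge1$ copies in $F$, averaging their equations gives
$$
(1-\eta^2+\eta^2/N_u)s_u+\phi_u\theta_0=\frac v{N_u}1\{i\text{ is a copy of }u\}.\tag{14}
$$

Suppose that $i$ is a copy of edge $t$. Either $\theta_0=0$, or the equation for the hub gives $|\theta_0|\le|\phi^Ts|$. Hence $\sum_u|\phi_u\theta_0|\le\eta^2\|s\|_1$. By (14), $\|s\|_1\le v/(1-2\eta^2)$ and $\sum_{u\ne t}|s_u|=O(\eta^2)v$. Therefore
$$
\gamma(S,i)\le a^2\big(|T\cap\{t,t+1\}|+O(\eta^2)\big)^2v.
$$
Here $v\le1$ always, and $v\le2\eta^2$ if $N_t\ge2$. For small $\eta$, we thus find $i$ with $\gamma(S,i)\le0.97$, unless $F$ has no idle variable and its edges are distinct with both ends in $T$.

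In that remaining case, note that $d$ vertices of a path span at most $d-1$ edges. So $F$ consists of the hub and the edges of a subpath with vertex set $T$. Take $i=0$. By (14), $s_u=-\phi_u$ on this subpath, so $\pi$ vanishes except at its two ends. As $v\ge1$, we get $\gamma(S,0)\le4\eta^2/k$. This proves $\gamma_k\le0.97$.

### D.2 The Gains of the Edges and the Active Variables

By (13), with probability tending to one, all $\langle X_l,w\rangle$ and $\langle h_l,w\rangle$ are uniformly $o(1)$. We work on this event. Let $W$ contain one copy of each edge, indexed by $t$, and let $H$ be $\emptyset$ or $\{0\}$. The estimates below are uniform in $W$. Put
$$
M=(\Sigma^H_{WW})^{-1},\qquad B=M\Sigma^H_{WS^*},\qquad Q=\Sigma^{W\cup H}_{S^*S^*}.
$$

**Reference matrices.** Let $D$ be the $(k-1)\times k$ matrix with $D_{tt}=D_{t,t+1}=a$ and zeros elsewhere. Let $J=I+DD^T$. For $m=1$ and $H=\emptyset$, the three matrices above are
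$$
M^0=J^{-1},\qquad Q^0=(I+D^TD)^{-1},\qquad B^0=M^0D=DQ^0.
$$
Both $J$ and $I+D^TD$ are tridiagonal, so each column of their inverses can be found by elimination from the two ends. Its entries alternate in sign. The factors by which their magnitudes shrink away from the diagonal are iterates of the increasing map $x\mapsto a^2/(1+2a^2-a^2x)$, which fixes $\zeta=3/8$. The iteration starts at $0$ for $J$ and at $1$ for $I+D^TD$, so the iterates lie in $[0,\zeta]$ and $[\zeta,1]$ respectively. Each diagonal entry equals $(1+2a^2-a^2x-a^2x')^{-1}$ for two such iterates $x,x'$. Hence
$$
\tfrac13\le M^0_{tt}\le\tfrac5{11}\le Q^0_{jj}\le1,\qquad
|M^0_{ut}|\le\zeta^{|u-t|}M^0_{tt},\qquad
|B^0_{tj}|\le a(1-\zeta)Q^0_{jj}.\tag{15}
$$

In general, $\Sigma^H_{WW}=J+N\succeq(1-\eta^2)I$, where $N$ has entries $O(1/k)$. Likewise $\Sigma^H_{WS^*}=D+O(1/k)$ entrywise. Use
$$
M=M^0-M^0NM^0+M^0NMNM^0
$$
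and the bounded absolute row sums of $M^0$. This shows that $M$, and then $B$ and $Q$, differ from their reference values by $O(1/k)$ entrywise.

**The fit on $W\cup H$.** By (13),
$$
X\beta^*-2a\sum_{t\in W}X_t=\frac1m\sum_je_j-2a\sum_{t\in W}Z_t.
$$
This vector has inner product $1$ with each $e_j$ and is orthogonal to $X_W$. It is also orthogonal to $X_0$, because $k$ is odd. So in the noisy fit on $W\cup H$, the edge coefficients are $b_t=2a+o(1)$, and $\langle e_j,r_{W\cup H}\rangle=1+o(1)$.

**Deleting edges.** Let $R\subseteq W$ consist of edges at mutual distance at least $\ell$. Put $A=(W\setminus R)\cup H$ and $x=M_{RR}^{-1}b_R$. By block inversion, the edge coefficients on $A$ are $b-M_{WR}x$, and for $t\in R$ and active $j$,
$$
\begin{aligned}
\langle X_t,r_A\rangle&=x_t,&\Sigma^A_{RR}&=M_{RR}^{-1},\\
\langle e_j,r_A\rangle&=\langle e_j,r_{W\cup H}\rangle+B_{Rj}^Tx,&\Sigma^A_{jj}&=Q_{jj}+B_{Rj}^TM_{RR}^{-1}B_{Rj}.
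\end{aligned}
$$
The off-diagonal part of $M_{RR}$ has absolute row sums $O(1/\ell)$. In each sum over $R$, all edges but the nearest contribute $O(1/\ell)$ in total. So if $R\ne\emptyset$, then up to errors $O(1/\ell)+o(1)$,
$$
x_t=\frac{2a}{M^0_{tt}},\qquad G_t(A)=\frac{4a^2}{M^0_{tt}}>8,\qquad
G_j(A)=\frac{(1+2aB^0_{tj}/M^0_{tt})^2}{Q^0_{jj}+(B^0_{tj})^2/M^0_{tt}},
$$
where in the last formula $t$ is the edge of $R$ nearest to $j$. By (15), and up to the same errors,
$$
G_t(A)-G_j(A)=\frac{4a^2Q^0_{jj}-M^0_{tt}-4aB^0_{tj}}{Q^0_{jj}M^0_{tt}+(B^0_{tj})^2}\ge(4a^2\zeta-1)Q^0_{jj}\ge\frac15.\tag{16}
$$
For large $\ell$ and $k$, we obtain four facts.

1. Every edge coefficient on $A$ is within $2a\zeta+O(1/\ell)+o(1)$ of $2a$, and so lies in $[1,3]$. Deleting an edge from $A$ therefore raises the loss by at least $1-\eta^2$.
2. If $R\ne\emptyset$, the gain of each active variable is at least $1/10$ below that of some edge in $R$. This is (16).
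3. An idle variable has gain $o(1)$. A second copy $i'$ of an edge $i\in A$ has gain at most $9\eta^2+o(1)$. Indeed, it adds the direction $h_{i'}-h_i$, for which $\|\Pi^\perp[A](h_{i'}-h_i)\|\ge1$ and $\langle h_{i'}-h_i,r_A\rangle$ is $\eta$ times the coefficient of $i$, plus $o(1)$.
4. Among the copies of an edge in $R$, the one that maximizes $\langle h_i,w\rangle$ almost surely has the strictly largest gain. Indeed, the copies share the value of $\Sigma^A_{ii}$, and their inner products with $r_A$ are positive and differ only through $\eta\langle h_i,w\rangle$.

### D.3 The Gain of the Hub

From now on, let $W$ contain the copy of each edge that maximizes $\langle h_i,w\rangle$.

The matrix $\Sigma_{WW}$ differs from $J$ by a multiple of $\mathbf 1\mathbf 1^T$. The reflection $t\mapsto k-t$ preserves $J$ and negates $\phi$, so $\mathbf 1^TJ^{-1}\phi=0$. Hence $\tilde\phi:=\Sigma_{WW}^{-1}\phi=J^{-1}\phi$, and $\|\tilde\phi\|_2\le\eta$. The alternating signs of $J^{-1}$ give $\tilde\phi_t\ge\eta/(3\sqrt k)$ for even $t$, and so for all free edges.

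The noiseless residual on $W$ is orthogonal to $X_0$. Therefore
$$
-\langle X_0,r_W\rangle=\sum_{t\in W}\tilde\phi_t\langle X_t,w\rangle-\langle X_0,w\rangle
=\eta\sum_{t\text{ free}}\tilde\phi_t\max_{i\text{ a copy of }t}\langle h_i,w\rangle+V,
$$
where $V$ is a centered Gaussian variable of variance $O(\sigma^2/n)$.

The maxima are independent. Each has variance at most $\sigma^2/n$ and mean at least an absolute multiple of $\sigma\sqrt{\log q/n}$. By (13), the right side has variance $o(1)$ and mean at least an absolute multiple of $\eta^2K/\ell$. Since $\|X_0\|^2\le2$, a large $K$ gives $G_0(W)\ge4$ with probability tending to one. By (15) and Fact 3, every other variable has gain at most $11/5+o(1)$ at $W$.

### D.4 The Path of SWAP

We show that every support visited has the form $S=(W\setminus R)\cup H\cup I$, where $R$ consists of free edges and $I$ of idle variables. This holds for $S^{(1)}$. Idle columns are orthogonal to all other columns, so they do not affect other gains, and deleting one costs $o(1)$.

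Suppose that $I\ne\emptyset$. Then either $R\ne\emptyset$ or $R=H=\emptyset$. Since an idle variable can be deleted, an optimal swap $(i,j)$ has two properties. The gain $G_j(S)$ is within $o(1)$ of the largest gain, and deleting $i$ from $S\cup\{j\}$ costs $o(1)$.

By Facts 2 and 3 and Section D.3, $j$ is the hub or a copy of an edge in $R$. By Fact 1, which holds for any choice of copies, $i$ is idle or the hub. By Fact 4, if $j$ is a copy, then $j\in W$. So the form is preserved.

Suppose that $I=\emptyset$. Then $S=W\cup\{0\}$. After deleting any edge $t$, restoring it is strictly best, by Facts 2–4 with $R=\{t\}$. After deleting the hub, restoring it is strictly best, by Section D.3. So SWAP stops. No support of this form contains an active variable. ∎

## Appendix E. Useful Lemmata

By (A3), for every fixed $u\in\mathbb R^n$,
$$
\Pr\big(|\langle u,w\rangle|>\lambda_N\|u\|\big)\le\frac\delta{3N}.\tag{17}
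$$

**Lemma 5.** *With probability at least $1-2\delta/3$, we have $\|g\|_\infty\le\lambda_p$ and $\beta^o_{\min}\ge\beta_{\min}-\lambda_k/\sqrt\rho$.*

*Proof.* We have $g_i=\langle\Pi^\perp[S^*]X_i,w\rangle$. For $j\in S^*$, we have $\beta^o_j-\beta^*_j=\langle u_j,w\rangle$ for a fixed vector with $\|u_j\|^2=(\Sigma_{S^*S^*}^{-1})_{jj}\le1/\rho$. Apply (17) and a union bound. ∎

**Lemma 6.** *Let $\beta^o_{\min}>0$ and $\kappa>0$. Suppose that for every $S\ne S^*$ there is $P>0$ with*
$$
2P\ge E(S)+\rho\|\beta^o_T\|_2^2\qquad\text{and}\qquad\Delta(S)\ge\kappa P^2/\|\beta^o_T\|_1^2.
$$
*Then from every initial support SWAP returns $S^*$ after at most $16k/(\kappa\rho)$ swaps.*

*Proof.* Every $S\ne S^*$ can be improved. So $S^*$ is the unique minimizer of the loss among supports of size $k$, SWAP stops exactly there, and $E(S)>0$ for $S\ne S^*$.

Order the magnitudes $|\beta^o_j|$, $j\in S^*$, as $a_1\le\dots\le a_k$. Let $f$ take the values $1/(\rho a_1),\dots,1/(\rho a_k)$ on consecutive intervals of lengths $\rho a_1^2,\dots,\rho a_k^2$ starting at $0$, and let it vanish afterwards. Then $f$ and its running average $\bar f(x)=x^{-1}\int_0^xf$ are non-increasing, and $\int_0^\infty f^2=k/\rho$.

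The norm $\|\beta^o_T\|_1$ is the integral of $f$ over a set of measure $\rho\|\beta^o_T\|_2^2\le2P$. Since also $2P\ge E(S)$,
$$
\|\beta^o_T\|_1\le2P\,\bar f(2P)\le2P\,\bar f(E(S)).
$$
Consequently,
$$
\int_{E(S)-\Delta(S)}^{E(S)}\bar f^{\,2}\ \ge\ \Delta(S)\,\bar f(E(S))^2\ \ge\ \kappa/4.
$$
Along a run of SWAP, these intervals lie in $[0,\infty)$ and have disjoint interiors. Hardy's inequality (Hardy et al., 1952, Theorem 327) gives $\int_0^\infty\bar f^{\,2}\le4\int_0^\infty f^2=4k/\rho$. So there are at most $16k/(\kappa\rho)$ swaps. ∎
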